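\documentclass[preprint,aps,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\Im{\mathop{\rm Im}}
\def\Re{\mathop{\rm Re}}
\begin{document}

\title{The Lightest $CP_3$ Soliton in Double Layer Quantum Hall Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $CP_3$ energy functional of a double layer quantum Hall system at $\nu=1$, including the Coulomb energy of the topological charge, without any ansatz for the field. We first prove that, at every layer separation, a texture of charge $Q$ costs at least $2\pi(\rho^s+\rho^d)|Q|$. This is the exact infimum at zero Zeeman coupling. We then prove that, in an explicit range of parameters, a lightest soliton of unit charge exists and has intertwined spin and pseudospin. Its energy lies strictly below those of all spin Skyrmions, all bimerons and all other embedded $CP_1$ textures. The mechanism is the splitting of a Skyrmion into two half charges, one in each layer.
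\end{abstract}
\maketitle

\section{Introduction}

Smooth textures of a quantum Hall ferromagnet carry an electric charge equal to their winding number. In a single layer they are spin Skyrmions \cite{Sondhi}. In a spin polarised double layer they are bimerons of the layer pseudospin \cite{Moon}. With both degrees of freedom active the field takes values in $CP_3$ \cite{Ezawa,GR}, and one would like to know which of its many textures is the cheapest.

Ghosh and Rajaraman \cite{GR,Raj} constructed numerically solitons in which spin and pseudospin are intertwined. They estimated a pair energy of about $1.2\,e^2/\epsilon l$ and left open whether these solitons are energetically preferred. Later evidence has been variational or numerical. Ezawa and Tsitsishvili \cite{ET}, using a related functional, found that only pseudospin is excited in balanced layers unless tunnelling is large. Bourassa et al.\ \cite{Bou} found intertwined textures in Hartree--Fock crystals at finite soliton density. Entangled Skyrmions were discussed in Ref.~\cite{Dou}, and variational work on their graphene analogues continues \cite{An}. A trial state gives only an upper bound, so to settle the competition one also needs lower bounds on all the rivals.

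We will supply such bounds for the functional of Refs.~\cite{GR,Raj}. After defining it we obtain its sharp topological bound (Theorem 1). We then show that a lightest soliton exists, bound the energy of every embedded $CP_1$ texture, and calculate what is gained by splitting a Skyrmion between the layers. These steps lead to Theorem 2, which gives explicit conditions under which the lightest soliton must be intertwined.

\section{$CP_3$ Fields in Double Layers}

We measure lengths in units of the magnetic length $l$ and energies in units of $e^2/\epsilon l$. The symbol $\|\cdot\|$ denotes the $L^2$ norm.

The field is a unit spinor $\eta=(\eta_u,\eta_l)\in\mathbb C^4$, where $\eta_u$ and $\eta_l$ hold the two spin amplitudes in the upper and lower layer. We write $\eta_\downarrow$ for its down-spin part and $m=|\eta_u|^2-|\eta_l|^2$ for the layer imbalance. The projector $P=\eta\eta^\dagger$ has $2\times2$ blocks $P_{uu},P_{ul},P_{lu},P_{ll}$. Define
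\begin{equation}
A=\Im\eta^\dagger\nabla\eta,\qquad D=\nabla-iA,\qquad
q=\frac{\nabla\times A}{2\pi}=\frac1\pi\Im (D_1\eta)^\dagger D_2\eta .
\end{equation}
The charge is $Q=\int q$. With the Hilbert--Schmidt norm for matrices, the usual inequality \cite{BP} reads
\begin{equation}
|\nabla P|^2=2|D\eta|^2\ge4\pi|q| . \label{BP}
\end{equation}

The energy above the ground state $\eta_0=(1,0,1,0)/\sqrt2$ is
\begin{align}
E[\eta]=\int d^2x\Big[&\rho^s\big(|\nabla P_{uu}|^2+|\nabla P_{ll}|^2\big)+2\rho^d|\nabla P_{ul}|^2+\beta m^2\nonumber\\
&+\frac{\Delta_Z}{2\pi}|\eta_\downarrow|^2+\frac{\Delta_T}{4\pi}|\eta_u-\eta_l|^2\Big]+E_C, \label{E}\\
E_C=\frac12\iint&\frac{q(x)q(x')}{|x-x'|}=\pi\int\frac{d^2k}{(2\pi)^2}\frac{|\hat q|^2}{|k|}.
\end{align}
Here $\Delta_Z=2\tilde g\ge0$ and $\Delta_T=2t\ge0$ are the Zeeman and tunnel splittings. This is the functional of Ref.~\cite{Raj} together with the Coulomb term that stabilises the solitons in Ref.~\cite{GR}. The sign of the anisotropic gradient term is the one that gives the interlayer phase the stiffness $\rho^d$, as in Ref.~\cite{Moon} and in Eq.~(4.3) of Ref.~\cite{GR}.

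By a \emph{texture} we mean any unit spinor field in $H^1_{\rm loc}(\mathbb R^2)$ for which $\|D\eta\|$, $E_C$ and $\int(1-|\eta_0^\dagger\eta|^2)$ are finite. No symmetry is imposed. We write $E_1$ for the infimum of $E$ over textures with $Q=1$.

We assume $\rho^s>\rho^d>0$ and $\beta>0$, and put
\begin{equation}
\delta=\rho^s-\rho^d,\quad \kappa_{s,d}=2\pi\rho^{s,d},\quad E_*=\kappa_s+\kappa_d,\quad
\Lambda=\big[\pi\beta(\kappa_s-\kappa_d)\big]^{1/4}.
\end{equation}
For thin layers a distance $d$ apart, the Hartree--Fock coefficients \cite{Moon} are $\kappa_s=G(0)/8=0.15666\ldots$ and
\begin{equation}
\kappa_d=\frac{G''(d)}8=\frac{(1+d^2)G(d)-d}8,\qquad
\pi\beta=\frac{d-G(0)+G(d)}8, \label{HF}
\end{equation}
where $G(d)=\int_0^\infty e^{-k^2/2-kd}dk$.

A \emph{spin texture} has the form $\eta=(\chi,\chi)/\sqrt2$ with $\chi$ a unit two-spinor. Its energy is
\begin{equation}
E_{sp}[\chi]=E_*N+E_Z+E_C,\qquad N=\frac{\|D\chi\|^2}{2\pi}\ge|Q|,\qquad E_Z=\frac{\Delta_Z}{2\pi}\|\chi_2\|^2. \label{Esp}
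\end{equation}

One elementary fact will be used several times. Let $h$ be a smooth compactly supported function equal to 1 near the origin, and let $h_L(x)=h(x/L)$. The gradient $\nabla h_L$ is bounded in $L^2\cap L^\infty$ and its support recedes to infinity. Therefore
\begin{equation}
\lim_{L\to\infty}\int V\times\nabla h_L=0\qquad\text{for } V\in L^1+L^2 . \label{cut}
\end{equation}
A $C^1$ one-form on the target pulls back to a square integrable $V$ with integrable curl, so $\int\nabla\times V=0$. In particular, for a two-spinor $\chi$ with $\vec n=\chi^\dagger\vec\sigma\chi$,
\begin{equation}
\int g(\vec n)\,q=Q\,\langle g\rangle , \label{deg}
\end{equation}
where $\langle g\rangle$ is the average of $g$ over the sphere. For smooth $g$ this holds because $g-\langle g\rangle$ times the area form is exact. It extends to continuous $g$ by uniform approximation.

\section{A Sharp Topological Bound}

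Inequality (\ref{BP}) by itself gives only $E\ge2\kappa_d|Q|$, which tends to zero at large $d$. A much better bound follows when the capacitance and Coulomb energies are used as well.

\begin{theorem}
Suppose $\Lambda\ge\kappa_s-\kappa_d$. This holds for the coefficients (\ref{HF}) at every $d>0$. Then every texture obeys
\begin{equation}
E\ge2\pi(\rho^s+\rho^d)\,|Q|=E_*|Q| .
\end{equation}
If $\Delta_Z=0$, the right side is the infimum of $E$ at charge $Q$, for every $\Delta_T$.
\end{theorem}

\noindent{\it Proof.} Two applications of the Schwarz inequality in Fourier space give, for bounded $\psi\in H^1$,
\begin{equation}
\Big(\int\psi q\Big)^2\le\frac{E_C}\pi\int\frac{d^2k}{(2\pi)^2}|k||\hat\psi|^2\le\frac{E_C}\pi\|\psi\|\,\|\nabla\psi\| .
\end{equation}
Take $\psi=|m|$. For any $c\ge0$, the inequality of arithmetic and geometric means gives
\begin{equation}
\frac\delta2\|\nabla m\|^2+\beta\|m\|^2+c^2E_C\ \ge\ \sqrt{2\delta\beta}\,\|m\|\,\|\nabla m\|+c^2E_C\ \ge\ 2c\Lambda\Big|\int|m|q\Big| . \label{cap}
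\end{equation}

In $CP_3$ the last integral is not a topological invariant. We will show that the spin gradients control the discrepancy. Write $\eta=(\sqrt p\,\chi_u,\sqrt{1-p}\,\chi_l)$, so that $m=2p-1$. Let $A_{u,l}$ and $q_{u,l}$ be the potentials and charge densities of the unit spinors $\chi_{u,l}$, and let $j=A_u-A_l$. Then $A=pA_u+(1-p)A_l$, and
\begin{equation}
q=\frac{\nabla p\times j}{2\pi}+p\,q_u+(1-p)\,q_l .
\end{equation}

Choose $f(p)=(1+m|m|)/2$, for which $f'(p)=2|m|$, and set
\begin{equation}
\tilde q=q+\frac{\nabla\times[(f-p)j]}{2\pi}=2|m|\frac{\nabla p\times j}{2\pi}+f\,q_u+(1-f)\,q_l .
\end{equation}
The field $p(1-p)j=(1-p)\Im\eta_u^\dagger\nabla\eta_u-p\Im\eta_l^\dagger\nabla\eta_l$ is the pullback of a smooth one-form on $CP_3$. The factor $(f-p)/[p(1-p)]=-2m/(1+|m|)$ is $C^1$. Hence $\int\tilde q=Q$.

Now $f-2|m|p$ equals $2p^2$ for $p\le1/2$ and $1-2p^2$ for $p\ge1/2$. In both cases its modulus is at most $2p^2$. Using the symmetry between the layers, we get
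\begin{equation}
\big|\tilde q-2|m|q\big|\le2p^2|q_u|+2(1-p)^2|q_l|\equiv s(x). \label{cal}
\end{equation}
Also $|\nabla P_{uu}|^2=|\nabla p|^2+2p^2|D\chi_u|^2$, and similarly in the lower layer. By (\ref{BP}),
\begin{equation}
|\nabla P_{uu}|^2+|\nabla P_{ll}|^2\ge\tfrac12|\nabla m|^2+2\pi s(x). \label{spin}
\end{equation}
Both (\ref{cal}) and (\ref{spin}) compare continuous functions of $P$ and $\nabla P$, so they extend to $p=0,1$.

The gradient energy density in (\ref{E}) equals
\begin{equation}
\rho^d|\nabla P|^2+\delta\big(|\nabla P_{uu}|^2+|\nabla P_{ll}|^2\big). \label{grad}
\end{equation}
Put $S=\int s$ and $Y=2|\int|m|q|$. Equations (\ref{BP}), (\ref{spin}) and (\ref{cap}) with $c=1$ give
\begin{equation}
E\ge2\kappa_d|Q|+(\kappa_s-\kappa_d)S+\Lambda Y .
\end{equation}
By (\ref{cal}), $S+Y\ge|Q|$. This proves the bound.

For sharpness take the spin texture $\chi\propto(z^{|Q|},h_L)$, with $z=x_1+ix_2$, or its complex conjugate. As $L\to\infty$ we have $N\to|Q|$. A subsequent dilation leaves $N$ unchanged and makes $E_C$ arbitrarily small.

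It remains to check the hypothesis for (\ref{HF}). Let $w=1-e^{-kd}$, so that $kd-w\ge w^2/2$. The Schwarz inequality gives
\begin{equation}
64(\kappa_s-\kappa_d)^2=\Big(\int_0^\infty k^2w\,e^{-k^2/2}dk\Big)^2
\le6G(0)\int_0^\infty(kd-w)e^{-k^2/2}dk=48\,G(0)\,\pi\beta .
\end{equation}
Since $48G(0)<64$ and $\kappa_s<1$, we obtain $\pi\beta>(\kappa_s-\kappa_d)^3$. This says that $\Lambda>\kappa_s-\kappa_d$. \hfill$\square$

\medskip
At zero Zeeman coupling, the threshold for creating a distant pair of opposite unit charges is thus exactly $4\pi(\rho^s+\rho^d)$.

\section{Existence of the Lightest Soliton}

A minimising sequence might shrink, spread out or break into pieces. We treat these possibilities by concentration-compactness with an energy threshold, a method familiar from other planar Skyrme models \cite{LY,Mel}. Here the Coulomb energy supplies the necessary control of the gauge field.

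\begin{lemma}
Let $\Delta_Z,\Delta_T>0$, $\Lambda\ge\kappa_s-\kappa_d$ and $E_1<5E_*$. After gauge transformations, translations and possibly complex conjugation, every minimising sequence for $E_1$ has a subsequence that converges almost everywhere to a minimiser.
\end{lemma}

\noindent{\it Proof.} Use the Coulomb gauge, in which $|\hat A|=2\pi|\hat q|/|k|$. The Sobolev inequality gives $\|A\|_{L^4}^2\le CE_C$. Put $\zeta=\eta_0^\dagger\eta$ and $v=(1-|\zeta|^2)^{1/2}$. The energy bounds $\|D\eta\|$ and $\|v\|$. Since $D\eta\perp\eta$,
\begin{equation}
|\nabla\zeta-iA\zeta|\le v\,|D\eta| . \label{dz}
\end{equation}

{\it Locating the charge.} Let $\zeta_a(x)$ be the mean of $\zeta$ over the disc $B_a(x)$. From $1-|\zeta|\le v$, the $L^1$ Poincar\'e inequality and (\ref{dz}),
\begin{equation}
1-|\zeta_a(x)|\le Ca^{1/2}\|A\|_{L^4}+Ca^{-1}(1+\|D\eta\|)\,\|v\|_{L^2(B_a(x))} .
\end{equation}
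Fix $a$, depending only on the energy bound, so that the first term is at most $1/4$. Each point with $|\zeta_a|<1/2$ then has a fixed amount of $\int v^2$ within distance $a$. All such points are therefore covered by a bounded number of discs of radius $2a$.

Whenever $|\zeta_a|\ge1/2$ outside a disc, the winding number of $\zeta_a$ at infinity is $Q$. To see this, note that these two numbers are the limits of $(2\pi)^{-1}\int V\times\nabla h_L$ for $V=\nabla\arg\zeta_a$ and $V=A$. Outside the disc,
\begin{align}
A-\nabla\arg\zeta_a={}&(A-\Im\zeta^*\nabla\zeta)+\Im\big[(\zeta-\zeta_a)^*\nabla(\zeta+\zeta_a)\big]\nonumber\\
&+(1-|\zeta_a|^{-2})\Im\zeta_a^*\nabla\zeta_a+\nabla\Im(\zeta_a^*\zeta).
\end{align}
The first term is bounded by the integrable function $v^2|A|+v|D\eta|$. The functions $\nabla\zeta$, $\nabla\zeta_a$, $\zeta-\zeta_a$ and $1-|\zeta_a|$ all lie in $L^2+L^4$, so the next two terms lie in $L^1+L^2$. The last term is a gradient. By (\ref{cut}) the two limits agree.

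{\it Passing to the limit.} Let $\eta_n$ be a minimising sequence. Along a subsequence, the covering discs form finitely many clusters of bounded size, with centres $x_n^i$ whose mutual distances diverge. The translates $\eta_n(\cdot+x_n^i)$ are bounded in $H^1_{\rm loc}$. We may assume that they converge, weakly and almost everywhere, to fields $\eta^i$. Their potentials converge weakly in $L^4$, and their charge densities converge weakly in the Coulomb norm.

The local terms of (\ref{E}) are lower semicontinuous on large disjoint discs about the centres. The limiting charge densities, translated back, become orthogonal in the Coulomb norm, so Bessel's inequality applies to $E_C$. It follows that the $\eta^i$ are textures with
\begin{equation}
\sum_iE[\eta^i]\le E_1 .
\end{equation}
The averages $\zeta_a$ converge locally uniformly. Hence the charge $Q_i$ of $\eta^i$ is the winding number around the $i$th cluster, and $\sum_iQ_i=1$.

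If no $Q_i$ were $\pm1$, one would be odd with modulus at least 3, and another would have modulus at least 2. Theorem 1 would then give $E_1\ge5E_*$. So some $Q_i=\pm1$. Complex conjugation reverses the charge and preserves the energy, and we obtain a minimiser. \hfill$\square$

\section{Spin and Pseudospin Excitations}

A useful spin texture is, in polar coordinates,
\begin{equation}
\chi=\big(\sqrt{1-e^{-r^2/\lambda^2}}\;e^{i\theta},\ e^{-r^2/2\lambda^2}\big). \label{gauss}
\end{equation}
Its charge density is $q=e^{-r^2/\lambda^2}/\pi\lambda^2$. It has $E_Z=\Delta_Z\lambda^2/2$, $E_C=\sqrt{\pi/8}/\lambda$ and
\begin{equation}
N=\frac12\int_0^\infty\Big[\frac s{e^s-1}+\frac{e^{-s}-e^{-2s}}s\Big]ds=\frac{\pi^2}{12}+\frac{\ln2}2=1.16904\ldots
\end{equation}
Optimising $\lambda$ gives, for all $d$ and $\Delta_T$,
\begin{equation}
E_1\le1.17E_*+1.1\,\Delta_Z^{1/3}. \label{up}
\end{equation}
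With the coefficients (\ref{HF}), Lemma 1 therefore applies at every $d>0$ and $\Delta_T>0$ whenever $0<\Delta_Z\le0.16$.

Call a texture \emph{embedded} if its values lie in a fixed two-dimensional subspace of $\mathbb C^4$, that is, in some $CP_1\subset CP_3$. Spin Skyrmions and bimerons of any shape are embedded. So is every analytic ansatz linear in $z$, including the example $(\lambda,z-b,0,z+b)$ of Ref.~\cite{Raj}. A texture that is not embedded can have neither its spin nor its pseudospin frozen, and we call it \emph{intertwined}.

\begin{lemma}
Every embedded texture with $Q=1$ satisfies
\begin{equation}
E\ge(1-c^2)E_{sp}[\chi]+c^2(2\kappa_d+\Lambda)
\end{equation}
for some $c\in[0,1]$ and some spin texture $\chi$ of unit charge.
\end{lemma}

\noindent{\it Proof.} The subspace contains $\eta_0$, since otherwise $\int v^2$ would diverge. Thus $\eta=\chi_1\eta_0+\chi_2e$ with a constant unit vector $e\perp\eta_0$, and $\chi$ has the same charge density as $\eta$.

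Let $\tau_z={\rm diag}(1,1,-1,-1)$, and choose the phase of $e$ so that $c=\eta_0^\dagger\tau_ze\ge0$. The down-spin part of $e$ has squared norm $1-c^2$, so the Zeeman energy is $(1-c^2)E_Z[\chi]$. On the subspace, $\tau_z$ has the matrix
\begin{equation}
T=\begin{pmatrix}0&c\\c&c'\end{pmatrix},\qquad\text{so that}\qquad m=c\,n_1+\tfrac12c'(1-n_3).
\end{equation}

With $\xi=D_i\chi\perp\chi$ we have $\partial_iP=\xi\chi^\dagger+\chi\xi^\dagger$ on the subspace. Hence
\begin{equation}
{\rm tr}\,(T\partial_iP)^2=4(\Re\chi^\dagger T\xi)^2+2|\xi|^2\det T=(\partial_im)^2-2c^2|\xi|^2 .
\end{equation}
The bracket in (\ref{grad}) equals $\frac12|\nabla P|^2+\frac12\sum_i{\rm tr}\,(\tau_z\partial_iP)^2$. Dropping the nonnegative tunnelling energy, we find
\begin{equation}
E\ge(1-c^2)E_{sp}[\chi]+2c^2\rho^d\|D\chi\|^2+\frac\delta2\|\nabla m\|^2+\beta\|m\|^2+c^2E_C .
\end{equation}
The second term is at least $2c^2\kappa_d$. Equation (\ref{deg}) and the reflection $n_1\to-n_1$ of the sphere give
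\[
\int|m|q=\langle|m|\rangle\ge c\,\langle|n_1|\rangle=c/2 .
\]
By (\ref{cap}), the last three terms then add up to at least $c^2\Lambda$. \hfill$\square$

\medskip
So below the energy $2\kappa_d+\Lambda$, no embedded texture can improve on the best spin texture. We next show how an intertwined one can.

\section{Splitting a Skyrmion Between the Layers}

A spin texture consists of two coincident copies of $\chi$, one in each layer, each carrying half the charge. Moving the copies apart reduces their Coulomb repulsion and leaves the Zeeman energy unchanged. The cost is a counterflow, controlled by the small stiffness $\rho^d$, and some tunnelling energy. A similar balance binds meron pairs \cite{Moon} and the fractional Skyrmion molecules of Ref.~\cite{Akagi}. Here it can be evaluated for an arbitrary profile.

Let $F(k)$ be the angular average of $|\hat q|^2$ for the texture $\chi$, and let $M_n=\int_0^\infty k^nF\,dk$. Then
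\begin{equation}
M_0=2E_C,\qquad M_1=2\pi\|q\|^2 .
\end{equation}

\begin{lemma}
Let $\Delta_T>0$ and let $\chi$ be any spin texture of unit charge. For every $b>0$,
\begin{equation}
E_1\le E_{sp}[\chi]+\int_0^\infty\! F(k)\,[1-J_0(2kb)]\Big(\frac{\kappa_d}k-\frac14\Big)dk
+b^2\Big(\Delta_TN+\tfrac12\sqrt{\kappa_d\Delta_T}\,M_0\Big). \label{split}
\end{equation}
\end{lemma}

\noindent{\it Proof.} Take a vector $\vec b$ of length $b$, and let the subscripts $\pm$ denote evaluation at $x\pm\vec b$. The symbols $A$ and $q$ refer to $\chi$. Define
\begin{equation}
\eta=\frac1{\sqrt2}\big(e^{i\phi}\chi_+,\ \chi_-\big),\qquad
\phi=\omega-\int_{-1}^1\vec b\cdot A(x+s\vec b)\,ds ,
\end{equation}
where the real function $\omega$ will be chosen below.

This field has $m=0$, the same Zeeman energy as $\chi$, and charge density $(q_++q_-)/2$. Furthermore
\[
4|\nabla P_{ul}|^2=|D\chi_+|^2+|D\chi_-|^2+|j|^2,\qquad j=\nabla\phi+A_+-A_- .
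\]
Its gradient energy is therefore exactly $E_*N+\frac12\rho^d\|j\|^2$. Differentiating $\phi$ gives
\begin{equation}
j=\nabla\omega+W,\qquad W=2\pi\,\vec b^{\perp}\!\int_{-1}^1q(x+s\vec b)\,ds,\qquad
\hat W=4\pi\hat q\,\frac{\sin\vec k\cdot\vec b}{\vec k\cdot\vec b}\,\vec b^\perp ,
\end{equation}
where $\vec b^\perp=(-b_2,b_1)$.

Parallel transport along the segment from $x-\vec b$ to $x+\vec b$ shows that
\[
|e^{i\phi}\chi_+-\chi_-|\le|\omega|+\int_{-1}^1|\vec b\cdot D\chi|(x+s\vec b)\,ds .
\]
With $\mu^2=\Delta_T/\kappa_d$, the tunnelling energy is thus at most
\begin{equation}
\tfrac12\rho^d\mu^2\|\omega\|^2+\frac{\Delta_T}\pi\|\vec b\cdot D\chi\|^2 . \label{tun}
\end{equation}

Now choose $\hat\omega=i\vec k\cdot\hat W/(k^2+\mu^2)$. In terms of the transverse and longitudinal parts of $W$,
\begin{equation}
\|j\|^2+\mu^2\|\omega\|^2=\int\frac{d^2k}{(2\pi)^2}\Big[|\hat W_T|^2+\frac{\mu^2}{k^2+\mu^2}|\hat W_L|^2\Big],
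\end{equation}
where
\[
|\hat W_T|=\frac{4\pi|\hat q|}k\,|\sin\vec k\cdot\vec b|,\qquad
|\hat W_L|\le\frac{4\pi|\hat q|}k\,|\vec k\cdot\vec b^\perp| .
\]
The integral is finite because $E_C$ is. Hence $\phi\in H^1_{\rm loc}$, and $\eta$ is a texture of unit charge.

Finally we average over the direction of $\vec b$, which replaces $\sin^2\vec k\cdot\vec b$ by $[1-J_0(2kb)]/2$. There are four contributions:
\begin{itemize}
\item The transverse part gives $\kappa_d\int F(1-J_0)\,dk/k$.
\item The longitudinal part gives at most $\kappa_d\mu^2b^2\int Fk\,(k^2+\mu^2)^{-1}dk\le\frac12\kappa_d\mu b^2M_0$.
\item The second term of (\ref{tun}) gives $\Delta_Tb^2N$.
\item The new charge density has transform $\hat q\cos\vec k\cdot\vec b$, so the Coulomb energy changes by $-\frac14\int F(1-J_0)\,dk$.
\end{itemize}
Their sum gives (\ref{split}). \hfill$\square$

\medskip
Apply the lemma to the profile (\ref{gauss}), for which $F=e^{-k^2\lambda^2/2}$, with $b=2\lambda$. The standard Bessel integrals give
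\begin{align}
\int_0^\infty FJ_0(4\lambda k)\,dk&=M_0\,e^{-4}I_0(4)<0.2071\,M_0,\\
\int_0^\infty F\,[1-J_0(4\lambda k)]\frac{dk}k&=\frac12\int_0^8\frac{1-e^{-s}}s\,ds<1.329 .
\end{align}
Put $y=\Delta_Z^{1/3}$ and $\lambda=0.72/y$. The Coulomb and Zeeman energies then total less than $(0.5254+0.2592)y$. Rounding each coefficient upwards, we obtain
\begin{equation}
E_1\le E_*+X,\qquad
X=0.17\kappa_s+1.5\kappa_d+0.785\,y+1.81\frac{\sqrt{\kappa_d\Delta_T}}y+2.43\frac{\Delta_T}{y^2}. \label{X}
\end{equation}

\section{Intertwined Solitons of Lowest Energy}

We can now decide the competition. There is no need to find the best spin Skyrmion. We will show that any spin Skyrmion light enough to compete is so compact that it must split.

\begin{theorem}
Let $\Delta_Z,\Delta_T>0$. Define $X$ by (\ref{X}) and put $K=\Delta_Z/X^2$. Suppose that
\begin{align}
X&<\min\{4E_*,\ \Lambda-\kappa_s+\kappa_d\}, \label{C1}\\
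K&>4\kappa_d+\frac{2\sqrt{\kappa_d\Delta_T}}K+\frac{15\Delta_TX}{\Delta_Z}. \label{C2}
\end{align}
Then $E_1$ is attained, and it is strictly smaller than the infimum of $E$ over all embedded textures of unit charge. In particular, every lightest soliton of unit charge is intertwined.
\end{theorem}

\noindent{\it Proof.} By (\ref{X}) and (\ref{C1}),
\[
\Lambda>\kappa_s-\kappa_d,\qquad E_1<5E_*,\qquad E_1<2\kappa_d+\Lambda .
\]
Lemma 1 shows that $E_1$ is attained.

Suppose that the infimum over embedded textures equals $E_1$. By Lemma 2 there is then a minimising sequence of spin textures. The condition $\eta_u=\eta_l$ survives all the operations in Lemma 1. So there is a spin texture $\chi$ of unit charge with $E_{sp}[\chi]=E_1$.

Stationarity of (\ref{Esp}) under dilations gives $E_C=2E_Z$. Then (\ref{X}) reads $E_*(N-1)+3E_Z\le X$, and so
\begin{equation}
N<5,\qquad E_Z\le X/3,\qquad M_0=4E_Z\le4X/3 .
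\end{equation}
The quantity $|\chi_2|^2=(1-n_3)/2$ is uniformly distributed over $[0,1]$ on the sphere. Hence (\ref{deg}) gives $\int|\chi_2|\,q=2/3$. By the Schwarz inequality,
\begin{equation}
M_1=2\pi\|q\|^2\ge\frac{8\pi}{9\|\chi_2\|^2}=\frac{4\Delta_Z}{9E_Z}\ge\frac{4\Delta_Z}{3X},
\qquad\text{and so}\qquad\frac{M_1}{M_0}\ge K . \label{M1}
\end{equation}

Insert this $\chi$ in (\ref{split}), cancel $E_1$, divide by $b^2$ and let $b\to0$. The ratio $[1-J_0(2kb)]/b^2$ lies between 0 and $k^2$ and tends to $k^2$. Use dominated convergence for $k<4\kappa_d$ and Fatou's lemma for $k>4\kappa_d$. We find that $M_2$ is finite and that
\begin{equation}
M_2\le4\kappa_dM_1+2\sqrt{\kappa_d\Delta_T}\,M_0+4\Delta_TN .
\end{equation}
But $M_2\ge M_1^2/M_0$. Dividing by $M_1$ and using (\ref{M1}), we get
\begin{equation}
K\le\frac{M_1}{M_0}\le4\kappa_d+\frac{2\sqrt{\kappa_d\Delta_T}}K+\frac{15\Delta_TX}{\Delta_Z},
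\end{equation}
which contradicts (\ref{C2}). \hfill$\square$

\medskip
For the coefficients (\ref{HF}), the theorem applies whenever $0<\Delta_T\le10^{-5}$, $d\ge d_0$, and $\Delta_Z$ lies in the corresponding interval below. The entries are evaluated at $d=d_0$ and $\Delta_T=10^{-5}$. The two values of $X$ belong to the two ends of the interval. The last two columns belong to its lower end.

\begin{center}
\begin{tabular}{cccccccc}
\hline
$d_0$&$\Delta_Z$&$G(d_0)$&$\kappa_d$&$\Lambda-\kappa_s+\kappa_d$&$X$&$K$&right side of (\ref{C2})\\ \hline
1.5&\ $[0.004,0.005]$\ &\ 0.51582\ &\ 0.02205\ &0.2019&\ 0.191, 0.200\ &\ 0.110\ &0.104\\
1.7&$[0.003,0.008]$&0.47385&0.01791&0.2167&0.173, 0.215&0.100&0.089\\
2.0&$[0.002,0.013]$&0.42137&0.01336&0.2370&0.152, 0.235&0.086&0.073\\ \hline
\end{tabular}
\end{center}

These endpoint values suffice. Since $X$ is convex in $y$ and $4E_*>0.62$, condition (\ref{C1}) holds throughout each interval. Since $X/y$ decreases with $y$, $K$ increases and $X/\Delta_Z$ decreases. So (\ref{C2}) need only be checked at the lower end. Increasing $d$ decreases $\kappa_d$, $X$ and $X-\kappa_d$, and it increases $\Lambda$. This preserves both conditions, as does lowering $\Delta_T$.

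Also, $\kappa_d\to0$ and $\Lambda\to\infty$ as $d\to\infty$. Every $\Delta_Z\in(0,0.4]$ is therefore covered once $d$ is large enough and $\Delta_T$ is small enough.

We end with the scope of these results. They concern the continuum functional (\ref{E}), and the conditions of Theorem 2 are sufficient rather than necessary. The functional does not see the finite wavelength instability that Hartree--Fock theory finds for thin layers beyond $d\approx1.2$ \cite{Fertig}. For a coherent sample at larger separation, its own stiffnesses and capacitance should be inserted in (\ref{C1}) and (\ref{C2}), which do not rely on (\ref{HF}).

Reference \cite{Raj} compared the pair energy $2E_1$ with the particle-hole value $1.25$. By (\ref{up}), $2E_1<1.25$ for all $d$ and $\Delta_T$ when $\Delta_Z\le0.012$. By (\ref{X}), $2E_1<0.81$ throughout the table. The value $1.25$ belongs to a single layer, however. In a weakly tunnelling double layer the Hartree--Fock particle-hole energy is only $G(d)+\Delta_T$ \cite{ET}, and we do not claim that the solitons in the table lie below it. What we have proved is that, in this range, intertwined solitons are the lightest of all unit-charge textures of the $CP_3$ theory.

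\end{document}
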